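\documentclass[10pt,draftcls,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Secrecy Capacity Theorem for Colored Gaussian Noise Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the autoregressive moving average (ARMA) Gaussian channel with noiseless feedback, whose input, output and feedback link are all overheard through noise. Li, Liang, Poor and Shamai showed that its secrecy capacity equals its feedback capacity and is attained by a generalized \textit{Schalkwijk-Kailath} scheme. A short proof of both statements is given. The equality of the capacities follows from a reduction that makes any feedback code secure: the transmitter sends the message in a single channel use, and then employs the code to describe the noise of that use. This needs neither a formula for the capacity nor linear systems theory, and it also gives strong secrecy for arbitrary stationary noise. The power, reliability and secrecy of the Schalkwijk-Kailath scheme are then read off from one time-invariant recursion.
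\end{abstract}

\section{Introduction}

Coding for Gaussian channels with feedback has long been shaped by the linear scheme of Schalkwijk and Kailath (S-K) \cite{SK}, which attains the capacity when the noise is white. For colored noise, Cover and Pombra \cite{CP} expressed the feedback capacity as a limit of finite-block problems, and Kim \cite{Kim} recast it as an optimization over causal filters. Elia \cite{Elia} and Li and Elia \cite{LiElia} showed how a filter is turned into a generalized S-K code. The optimality of these codes turned out to be delicate. Derpich and {\O}stergaard \cite{DO} found a gap in the derivation of the filter formula, which was closed in 2026 by Fay and Sabag \cite{FS} and by Su, Xu and Han \cite{SXH}.

Feedback also helps against an eavesdropper, since it can supply a secret key \cite{AC,AFJK}. G\"und\"uz, Brown and Poor \cite{GBP} observed that, for white noise, the S-K scheme is secure as it stands. Li, Liang, Poor and Shamai \cite[Theorem 2]{LLPS} extended this to ARMA noise. They proved that the secrecy capacity $C_{sc}$ equals the feedback capacity $C_{fb}$, and that a suitably initialized generalized S-K scheme attains it. Multi-user versions appear in \cite{Dai}.

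The proof in \cite{LLPS}, which is the only one we know, reaches the equality through the scheme. It takes an optimal filter from \cite{Kim} and a coding theorem from \cite{Elia}. It then solves a coupled time-varying recursion to show that the later inputs depend only on the noise, and bounds the leakage by differential entropies. In this paper we simplify the proof in two ways.
\begin{enumerate}
\item We prove $C_{sc}=C_{fb}$ without knowing anything about optimal codes. One extra channel use and an identity for the floor function turn an arbitrary feedback code into a secure one. The filter formula, its repair and the state-space theory all drop out of this part of the theorem.
\item We prove the statement about the S-K scheme from a single time-invariant recursion in which the message does not appear. No coding theorem is quoted, and no recursion has to be solved to obtain secrecy.
\end{enumerate}

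Several ingredients are borrowed. The observation that a code is secure when its later inputs depend only on the noise, and the device of revealing that noise to the eavesdropper, are from \cite{GBP,LLPS}. Our reduction is a digital version of a known reading of the S-K scheme, in which the message is sent once and the first noise sample is conveyed afterwards; see Gallager and Nakibo\u{g}lu \cite{GN}, who trace it to P.~Elias. The unlimited resolution of one continuous noise sample was exploited for identification in \cite{WLDB}. The closed-loop view of the scheme is that of \cite{Elia}, and our leakage estimate is a standard truncation of the information density \cite{Han}. What appears to be new is the use of an arbitrary code in the second phase as a route to the secrecy capacity.

Section \ref{sec:model} sets up the model, and Section \ref{sec:prelim} recalls the capacity formula and the scheme. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:conclusion} closes the paper.

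{\bf Notation:} Logarithms are to base $2$, and $|\cdot|$ is the Euclidean norm. We write $y_a^b$ for the column vector with entries $y(a),\dots,y(b)$.

\section{System Model}\label{sec:model}

Alice holds a message $M$, uniform on $\{0,\dots,N-1\}$, and sends it to Bob over the channel
\[
y(k)=u(k)+w(k),\qquad k=1,2,\dots
\]
The output is fed back without noise, so $u(k)$ is a function of $M$ and $y_1^{k-1}$. The eavesdropper Eve taps the input, the output and the feedback link. She observes
\begin{equation}\label{eq:eve}
Z(k)=\big(u(k),\,y(k),\,y(k)\big)+V(k),\qquad V(k)=\big(v(k),\tilde v(k),\hat v(k)\big).
\end{equation}
The message $M$ and the processes $w$ and $V$ are independent.

\begin{assumption}[\textit{ARMA Gaussian channel}]\label{as:w}
The noise $w$ is a zero-mean stationary Gaussian process with a rational power spectral density $\mathbb S_w$ that is bounded away from zero.
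\end{assumption}

\begin{assumption}[\textit{Finite-memory wiretap noise}]\label{as:v}
Each block $V_1^n$ has a density, and there is a $d$ such that $p(V(k)\,|\,V_1^{k-1})=p(V(k)\,|\,V_{k-d}^{k-1})$ for all $k>d$.
\end{assumption}

Thus $V$ may be non-Gaussian and nonstationary, and its three components may be correlated.

\begin{remark}
In \cite{LLPS} the memory condition is written for each component separately. The proof there uses it jointly, and it also takes a joint block of the noises to have finite differential entropy. Assumption \ref{as:v} makes this explicit, but asks only for a density and imposes no moment condition. Some joint condition is necessary. If $\hat v=-\tilde v$ is white Gaussian noise, Eve recovers $y$ by averaging two of her observations, and no positive rate is secure.
\end{remark}

Fix $P>0$. A rate $R$ is \textit{achievable} if there are codes of length $n\to\infty$ with $\frac1n\log N\to R$, vanishing average error probability, and energy $\sum_{k=1}^n E\,u(k)^2\le nP$. It is an achievable \textit{secrecy} rate if the codes also satisfy
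\begin{equation}\label{eq:secrecy}
\lim_{n\to\infty}\tfrac1n I(M;Z_1^n)=0 .
\end{equation}
The suprema of these rates are $C_{fb}$ and $C_{sc}$, respectively, so $C_{sc}\le C_{fb}$. It will be enough to bound the energy by $nP+o(n)$. Appending $o(n)$ zero inputs then restores the exact constraint at the same limiting rate, and we do this tacitly.

\section{Preliminaries of Feedback Capacity and the Coding Scheme}\label{sec:prelim}

This section supplies the terms needed to state the second part of the theorem. The proof of $C_{sc}=C_{fb}$ does not use it.

\subsection{The Value of $C_{fb}$}

Call a real rational filter $\mathbb Q(z)$ \textit{feasible} if its poles lie in $|z|<1$, $\mathbb Q(\infty)=0$, and
\[
\frac1{2\pi}\int_{-\pi}^{\pi}|\mathbb Q(e^{j\theta})|^2\,\mathbb S_w(e^{j\theta})\,d\theta\le P .
\]
Under Assumption \ref{as:w},
\begin{equation}\label{eq:kim}
C_{fb}=\sup_{\mathbb Q\ \text{feasible}}R(\mathbb Q),\qquad
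R(\mathbb Q)=\frac1{2\pi}\int_{-\pi}^{\pi}\log|1+\mathbb Q(e^{j\theta})|\,d\theta .
\end{equation}
This is Kim's formula \cite[Theorem 4.6]{Kim}; for a complete proof see \cite[Theorem 3.1]{SXH}. It concerns the channel without Eve, and it is the description of $C_{fb}$ adopted in \cite{LLPS}. We use it only to know that $R(\mathbb Q)=C_{fb}$ for an \textit{optimal} filter, that is, a maximizer in \eqref{eq:kim}.

\subsection{The Generalized S-K Scheme}

Let $\mathbb Q$ be feasible, and take a minimal real realization of
\[
\mathbb K=-\frac{\mathbb Q}{1+\mathbb Q}=C(zI-A)^{-1}B,\qquad
A=\begin{bmatrix}A_s&0\\0&A_u\end{bmatrix},\quad
B=\begin{bmatrix}B_s\\B_u\end{bmatrix},\quad
C=\begin{bmatrix}C_s&C_u\end{bmatrix}.
\]
Here $A_u$ is in real Jordan form and carries the eigenvalues $\lambda_1,\dots,\lambda_m$ of modulus greater than one, listed in the order of its coordinates. The block $A_s$ carries the remaining eigenvalues.

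Fix $0<\gamma<1$. Cut the $i$-th edge of the cube $[-\frac12,\frac12]^m$ into $N_i=\lceil|\lambda_i|^{\gamma n}\rceil$ equal parts, and represent the message by the center $x$ of one of the $N=\prod_iN_i$ boxes. The scheme $\mathbb K$ starts with
\begin{equation}\label{eq:init}
u_1^m=A_u^{m+1}x,\qquad \hat x_u(m+1)=y_1^m,\qquad x_s(m+1)=0 .
\end{equation}

{\bf Encoder:} For $k\ge m+1$, Alice runs
\begin{equation}\label{eq:scheme}
\begin{aligned}
u(k)&=C_u\big(A_u^kx-\hat x_u(k)\big)-C_sx_s(k),\\
x_s(k+1)&=A_sx_s(k)+B_sy(k),\\
\hat x_u(k+1)&=A_u\hat x_u(k)+B_uy(k).
\end{aligned}
\end{equation}

{\bf Decoder:} Bob runs the last line of \eqref{eq:scheme} and outputs the center nearest to $A_u^{-n-1}\hat x_u(n+1)$.

This is ``Representation II'' of \cite{LLPS} with the initialization prescribed there; our $x$ is their $x_{u\,0}$.

\section{Main Results}\label{sec:main}

Both parts of the theorem come from codes of the following kind.

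\begin{definition}
A sequence of codes is \textit{front-loaded} if there are constants $m$ and $b$, independent of $n$, such that
\begin{enumerate}
\item $u_1^m$ is a function of $M$ alone, and $|u_1^m|\le b$;
\item for $k>m$, the resulting input $u(k)$ is a function of $w_1^{k-1}$ alone.
\end{enumerate}
\end{definition}

Appending zero inputs preserves this property. The first proposition says that it guarantees secrecy.

\begin{proposition}\label{prop:secure}
Every front-loaded sequence of codes with $\log N=O(n)$ satisfies \eqref{eq:secrecy}.
\end{proposition}
\begin{proof}
See Section \ref{pf:secure}.
\end{proof}

The next proposition is the main point of the paper: front-loading never costs rate.

\begin{proposition}\label{prop:reduce}
Every achievable rate is achieved by a front-loaded sequence of codes with $m=1$.
\end{proposition}
\begin{proof}
See Section \ref{pf:reduce}.
\end{proof}

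\begin{proposition}\label{prop:sk}
For every feasible $\mathbb Q$, the scheme \eqref{eq:init}--\eqref{eq:scheme} is front-loaded and achieves the rate $\gamma R(\mathbb Q)$, with doubly exponentially small error probability.
\end{proposition}
\begin{proof}
See Section \ref{pf:sk}.
\end{proof}

\begin{theorem}[Li, Liang, Poor and Shamai \cite{LLPS}]\label{thm:main}
Under Assumptions \ref{as:w} and \ref{as:v}, for every $P>0$,
\begin{enumerate}
\item $C_{sc}=C_{fb}$, the quantity in \eqref{eq:kim};
\item the scheme $\mathbb K$ built from an optimal filter, with the initialization \eqref{eq:init}, achieves the secrecy capacity. That is, it achieves every secrecy rate below $C_{sc}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{prop:secure} and \ref{prop:reduce} give $C_{sc}\ge C_{fb}$, and the reverse inequality holds by definition. For an optimal filter, Propositions \ref{prop:secure} and \ref{prop:sk} give the secrecy rate $\gamma C_{fb}$ for every $0<\gamma<1$.
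\end{proof}

The same two propositions show that every feasible filter yields all secrecy rates below $R(\mathbb Q)$, so the argument does not depend on whether the supremum in \eqref{eq:kim} is attained. The reduction also gives more than the theorem asks for.

\begin{corollary}\label{cor:strong}
Let $w$ be any strictly stationary process, and let $V$ be any process whose blocks $V_1^n$ have densities. Then $C_{sc}=C_{fb}$, even if \eqref{eq:secrecy} is strengthened to $I(M;Z_1^n)\to0$.
\end{corollary}
\begin{proof}
See Section \ref{pf:strong}.
\end{proof}

\section{Technical Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:secure}}\label{pf:secure}

Reveal $w$ to Eve. She can then subtract from \eqref{eq:eve} the noise $w$ and every input after time $m$. What remains is $T(k)+V(k)$, where $T(k)=(u(k),u(k),u(k))$ for $k\le m$ and $T(k)=0$ afterwards. Since $w$ is independent of $(M,V)$,
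\begin{equation}\label{eq:genie}
I(M;Z_1^n)\le I(M;T_1^n+V_1^n).
\end{equation}
By finite memory, the samples after time $m+d$ add nothing once $V_{m+1}^{m+d}$ has been seen. The right side is therefore at most $I(M;Y)$, where $Y=T_1^{m+d}+U$ and $U=V_1^{m+d}$. This is a bounded signal in a noise whose dimension and density $f$ do not depend on $n$.

Let $g$ be the density of $Y$, which is an average of $N$ translates of $f$. Then
\[
I(M;Y)=E\log\frac{f(U)}{g(Y)},\qquad\text{and}\qquad \frac{f(U)}{g(Y)}\le N .
\]
Given $\epsilon>0$, choose a ball $D$ with $\Pr(Y\notin D)\le\epsilon$ for all $n$. Then choose $c\ge1$ so large that $\Pr(f(U)>c)\le\epsilon$ and $\operatorname{vol}(D)/c\le\epsilon$. The last condition gives $\Pr(Y\in D,\ g(Y)<1/c)\le\epsilon$. Hence $f(U)/g(Y)\le c^2$ outside an event of probability at most $3\epsilon$, and
\[
I(M;Z_1^n)\le 2\log c+3\epsilon\log N .
\]
The constant $c$ does not depend on $n$. Divide by $n$, let $n\to\infty$, and then let $\epsilon\to0$. \hfill$\square$

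\subsection{Proof of Proposition \ref{prop:reduce}}\label{pf:reduce}

Take a feedback code of length $n$ with $N$ messages, energy at most $nP$ and error probability at most $\epsilon_n$, where $0<\epsilon_n\to0$. Fix any $0<\delta\le1/N$ and a shift $s\in\{0,\dots,N-1\}$. The new code has three steps.
\begin{enumerate}
\item Alice sends $u(1)=\delta M$ and learns $w(1)$ from the feedback.
\item At times $2,\dots,n+1$ she uses the given code to send
\[
J=\big(\lfloor w(1)/\delta\rfloor+s\big)\bmod N .
\]
\item Bob decodes $\hat J$ from $y_2^{n+1}$ and outputs $\big(\lfloor y(1)/\delta\rfloor-\hat J+s\big)\bmod N$.
\end{enumerate}
Because $M$ is an integer,
\[
\lfloor y(1)/\delta\rfloor=M+\lfloor w(1)/\delta\rfloor ,
\]
so Bob is correct whenever $\hat J=J$. We have $|u(1)|\le1$. The inputs in step 2 are determined by $J$ and the past noise, hence by the past noise alone. The new code is thus front-loaded.

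The shift is needed because $w(1)$ may be correlated with the later noise. Let $p(s)$ and $\mathcal E(s)$ be the error probability and the energy of step 2. If $s$ is drawn uniformly, then $J$ is uniform and independent of $w$. By stationarity, the averages of $p(s)$ and $\mathcal E(s)$ are therefore those of the given code. So some fixed $s$ satisfies
\[
\frac{p(s)}{\sqrt{\epsilon_n}}+\frac{\mathcal E(s)}{nP}\le\sqrt{\epsilon_n}+1 .
\]
With this $s$, the error probability tends to zero and the total energy is at most $1+(1+\sqrt{\epsilon_n})nP=nP+o(n)$. The limiting rate is unchanged. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:sk}}\label{pf:sk}

Put $F=A-BC$, and let $e(k)$ stack $x_s(k)$ on top of $e_u(k)=\hat x_u(k)-A_u^kx$. By \eqref{eq:scheme}, $u(k)=-Ce(k)$ and $e(k+1)=Ae(k)+By(k)$. Substituting $y=u+w$ and using \eqref{eq:init}, we get for $k\ge m+1$
\begin{equation}\label{eq:loop}
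u(k)=-Ce(k),\qquad e(k+1)=Fe(k)+Bw(k),\qquad e(m+1)=\begin{bmatrix}0\\ w_1^m\end{bmatrix}.
\end{equation}
The message does not occur in \eqref{eq:loop}, and $u_1^m=A_u^{m+1}x$ is bounded. The scheme is therefore front-loaded.

\textit{Rate.} The identity $\det(I+ab')=1+b'a$, for column vectors $a$ and $b$, gives
\[
1+\mathbb Q(z)=\frac1{1+\mathbb K(z)}=\frac{\det(zI-A)}{\det(zI-F)} .
\]
By minimality this fraction is in lowest terms. The eigenvalues of $F$ are thus poles of $\mathbb Q$, and they lie in $|z|<1$. The mean of $\log|z-\lambda|$ over the unit circle is $\max\{0,\log|\lambda|\}$. Hence $R(\mathbb Q)=\sum_{i=1}^m\log|\lambda_i|$, and $\frac1n\log N\to\gamma R(\mathbb Q)$.

\textit{Power.} Extend $w$ to all integer times. Since $F$ is stable, $e(k)$ differs from the stationary solution $\sum_{i\ge0}F^iBw(k-1-i)$ by a term that tends to zero in mean square. In particular, $e(k)$ has bounded covariance. The transfer function from $w$ to $u$ in \eqref{eq:loop} is $-C(zI-F)^{-1}B=-\mathbb K/(1+\mathbb K)=\mathbb Q$. Feasibility now gives $\lim_kE\,u(k)^2\le P$, so the energy is at most $nP+o(n)$.

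\textit{Reliability.} Bob's estimate differs from $x$ by the zero-mean Gaussian vector $A_u^{-n-1}e_u(n+1)$. In real Jordan form, row $i$ of $A_u^{-n-1}$ has norm $O(n^m|\lambda_i|^{-n})$. The standard deviation of coordinate $i$ of the error obeys the same bound. It is therefore exponentially smaller than the half-spacing $1/(2N_i)$, which has order $|\lambda_i|^{-\gamma n}$. The Gaussian tail bound, summed over the $m$ coordinates, shows that the error probability is doubly exponentially small. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:strong}}\label{pf:strong}

Section \ref{pf:reduce} used only the stationarity of $w$, and its error and energy bounds do not depend on $\delta$. Fix $N$ and the total length $\ell$ of the new code, appended zeros included. Inequality \eqref{eq:genie} needs no memory condition. It bounds the leakage by $I(M;T_1^\ell+V_1^\ell)$, which does not depend on $s$.

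Now let $\delta\to0$. Translation is continuous in $L^1$, so all $N$ conditional densities of $T_1^\ell+V_1^\ell$ given $M$ converge in $L^1$ to the density of $V_1^\ell$. The posterior of $M$ then converges in probability to the uniform law, and its expected entropy converges to $\log N$. Thus $I(M;T_1^\ell+V_1^\ell)\to0$. Choose $\delta$ so that this quantity is below $1/\ell$, and then choose $s$ as before. \hfill$\square$

\section{Conclusion}\label{sec:conclusion}

We have given a short proof of the secrecy capacity theorem of \cite{LLPS}. The equality $C_{sc}=C_{fb}$ holds because any feedback code can be made to carry the digits of one noise sample in place of the message, whatever the spectrum of the noise. The generalized S-K scheme is secure because it already has the front-loaded form.

Both constructions rely on Alice seeing the channel output exactly. The separate result of \cite{LLPS} on quantized feedback is not treated here. It would be interesting to know how much of the reduction survives when the feedback has finite precision, and whether it extends to multiple-access channels, where no single transmitter can recover the noise from the output.

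\end{document}
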